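# Rationality and locality for basic functions and Schwartz spaces on $L$-monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** W.-W. Li proved that the values of the basic function of a split $p$-adic group have a rational generating function. We give an explicit denominator and a functional equation for this series, for all unramified groups. We then prove rationality for the whole Braverman–Kazhdan–Ngô Schwartz space of an arbitrary reductive group, and describe its functions near the boundary of the $L$-monoid in terms of Levi subgroups. This yields the locality conjecture of Hsu and Yao, previously known for tori. The Schwartz space requires a temperedness property of Langlands parameters, known for $\mathrm{GL}_n$ and for all groups in characteristic $>3$. For a larger space containing the basic function, no hypothesis is needed.

## 1. Introduction

### 1.1. Notation

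Let $F$ be a non-archimedean local field with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be a connected reductive $F$-group. We use the same letter for a group and its $F$-points.

Fix a maximal split torus $A$, a maximal $F$-torus $T\supset A$, and a minimal parabolic $P_0$ with Levi factor $M_0=Z_G(A)$. Let $K$ be a special maximal compact subgroup adapted to $A$, hyperspecial if $G$ is unramified. Put $\Lambda=X_*(A)$, $\mathfrak a=\Lambda\otimes\mathbb R$ and $\varpi^\mu=\mu(\varpi)$. Let $\Lambda^+$ be the set of dominant elements and $W$ the Weyl group. For a parabolic $P=MU$, put $\delta_P(m)=|\det(\mathrm{Ad}\,m\mid \mathrm{Lie}\,U)|$.

Let $\rho$ be a representation of ${}^LG=\hat G\rtimes W_F$ on $V$, with $\rho(W_F)$ bounded. Its weights $\nu$ are cocharacters of $T$. We assume that $G$ has an $F$-character $d$ with $\langle d,\nu\rangle>0$ for all $\nu$.

The Galois averages of the weights span a $W$-stable cone $C\subset\mathfrak a$. The sum $\zeta\in\Lambda$ of all the weights is central. The $L$-monoid $X_\rho$ of [Ng] is the normal affine monoid with unit group $G$ in which the closure of $T$ is the toric variety of the cone spanned by the weights.

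### 1.2. Previous results

For unramified $G$ and $\rho$, the basic function $f_\rho$ is the spherical function with Satake transform $L(0,\pi,\rho)$. For split $G$, Li [Li, §5.3] showed that
$$f_\rho(\varpi^\mu)=\delta_{P_0}(\varpi^\mu)^{1/2}c_\mu(q^{-1})\qquad(\mu\in\Lambda^+),\tag{1}$$
where $c_\mu(t)$ is a generalized Kostka–Foulkes polynomial up to a power of $t$. He also showed that
$$\mathbf P=\sum_{\mu\in\Lambda^+}c_\mu(t)e^\mu$$
is rational. His denominator comes from unspecified generators of a ring of invariants. He leaves open its determination and the form of the functional equation [Li, §§1, 5.2].

Sakellaridis [Sa] rederived (1) from the theory of asymptotics, an idea we also use. Casselman [Ca] gave examples and conjectures. Bouthier, Ngô and Sakellaridis [BNS] interpreted $f_\rho$ on the arc space of $X_\rho$. Casselman, Cely and Hales [CCH] extended the partition function formalism to unramified groups.

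The basic function is one element of the Schwartz space predicted by Braverman–Kazhdan [BrK] and Ngô [Ng]. Getz et al. [G+] and Hsu–Yao [HY] constructed this space, assuming a tempered local Langlands correspondence. Hsu and Yao proved that its elements have relatively compact support in $X_\rho(F)$. They made two conjectures [HY, §1]:

1. The Schwartz space is a module over $C^\infty(X_\rho(F))$. They prove this for tori.
2. It contains $C_c^\infty(X_\rho(F))$ up to a unique central twist. They prove this for split tori and for examples related to symmetric powers of $\mathrm{GL}_2$.

### 1.3. The function spaces

Let $\pi\mapsto\varphi_\pi$ be the Fargues–Scholze semisimple parametrization, transported to $\mathbb C$. By [FS, Theorem I.9.6] it is compatible with class field theory for tori, character twists, normalized parabolic induction, products, and homomorphisms inducing an isomorphism of adjoint groups. Any parametrization with these properties may be used instead.

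Let $W_F$ act on $V$ through $\rho\circ\varphi_\pi$. Let $I$ be inertia and $\mathrm{Fr}$ a Frobenius element corresponding to $\varpi$. Put
$$D(\pi)=\det(1-q^{-1/2}\mathrm{Fr}\mid V^I),\qquad N(\pi)=\det(q^{-1/2}-\mathrm{Fr}\mid V^I).$$
For a Levi subgroup $M$, put $\Lambda_M=\mathrm{Hom}(X^*(M)_F,\mathbb Z)$. Characters $\chi$ of $\Lambda_M$ give the unramified characters of $M$. On a family $\pi_\chi=\mathrm{Ind}_P^G(\sigma\otimes\chi)$, the eigenvalues of $\mathrm{Fr}$ on $V^I$ are monomials $c\chi(b)$ with $b\in\Lambda_M$ and $\langle d,b\rangle>0$. Hence $D$ and $N$ lie in the Bernstein centre $\mathcal Z(G)$.

A function has *level* $J$ if it is bi-invariant under the compact open subgroup $J$. The centre acts on such functions by convolution with compactly supported kernels.

An $F$-character $\omega$ grades functions by $\mathrm{val}\,\omega(g)$. It grades the centre compatibly, by $z(\pi\otimes|\omega|^s)=\sum z_n(\pi)q^{-ns}$. Write $f_n$ for the part of $f$ of $d$-degree $n$. Since $D-1$ has positive $d$-degrees, $D$ is invertible on functions whose $d$-degrees are bounded below. Define
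$$\mathcal R_\rho(G)=D^{-1}C_c^\infty(G).$$
In the unramified case this contains $D^{-1}1_K=|d|^{1/2}f_\rho$.

To define the true $L$-factors we need the following hypothesis.

**(T)** For every unitary discrete series $\sigma$ of a Levi subgroup $M$ of $G$, there is a tempered parameter $\tilde\varphi_\sigma:W_F\times \mathrm{SL}_2\to{}^LM$ with $\varphi_\sigma(w)=\tilde\varphi_\sigma(w,\mathrm{diag}(|w|^{1/2},|w|^{-1/2}))$.

This holds for $\mathrm{GL}_n$ by [FS], and for every $G$ when $\operatorname{char}F>3$ by [GHS] and [LH].

Under (T), put $L(s,\pi,\rho)=L(s,\rho\circ\tilde\varphi_\sigma)$ for $\pi\subset\mathrm{Ind}_P^G\sigma$. The *Schwartz space* $\mathcal S_\rho(G)$ consists of those $f\in\mathcal R_\rho(G)$ for which
$$p_\pi(u)=L(\tfrac12+s,\pi,\rho)^{-1}\sum_n\pi(f_n)u^n,\qquad u=q^{-s},$$
is a Laurent polynomial for every irreducible tempered $\pi$. We check in §3 that this is the space of [G+, HY]. Both spaces are stable under $G\times G$ and $\mathcal Z(G)$.

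Throughout, $\mathcal F$ denotes either $\mathcal R$, with no hypothesis, or $\mathcal S$, under (T).

### 1.4. New results

First let $G$ and $\rho$ be unramified. As functions of the Satake parameter $y$, there are factorizations [CCH]
$$\det(1-\rho(y\,\mathrm{Fr}))=\prod_{i=1}^k(1-\xi_ie^{\nu_i}),\qquad \det(1-t\,\mathrm{Ad}(y\,\mathrm{Fr})\mid\hat{\mathfrak u}^-)=\prod_{j=1}^l(1-\epsilon_jt^{n_j}e^{-\beta_j}).$$
The $\nu_i$ are sums over Frobenius orbits of weights. The $\beta_j$ are sums over Frobenius orbits, of sizes $n_j$, of positive coroots, and $\epsilon_j=\pm1$. In Li's setting all $\xi_i,\epsilon_j,n_j$ equal $1$. Let $c_\mu(t)$ be the coefficient of $e^\mu$ in
$$\prod_i\frac1{1-\xi_ie^{\nu_i}}\ \prod_j\frac{1-\epsilon_je^{-\beta_j}}{1-\epsilon_jt^{n_j}e^{-\beta_j}}.\tag{2}$$
Then (1) holds (see §2), and we define $\mathbf P$ as before. Let $\mathbf P^\circ$ be its subsum over strictly dominant $\mu$. Put $\mu(a,b)=\sum a_i\nu_i-\sum b_j\beta_j$ and
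$$\mathcal K=\{(a,b)\in\mathbb R_{\ge0}^{k+l}:\mu(a,b)\text{ is dominant}\},\qquad x^{(a,b)}=\xi^a\epsilon^b\,t^{\sum n_jb_j}e^{\mu(a,b)}.$$

**Theorem A.** The series $\mathbf P$ is rational with denominator $\prod_v(1-x^v)$, where $v$ runs over the primitive integral vectors on the extremal rays of $\mathcal K$. If $C$ contains a strictly dominant element, then inverting $t$ and all the $\xi_i$ and $e^\mu$ transforms $\mathbf P$ into
$$(-1)^k\,\xi_1\cdots\xi_k\;t^{\sum n_j}\,e^{\zeta}\;\mathbf P^\circ .$$

We do not claim that this denominator is minimal. In the next two theorems, $G$ and $\rho$ are arbitrary.

**Theorem B.** For each compact open subgroup $J$ there is a finite product $Q=\prod(1-c_ie^{\mu_i})$, with $0\ne\mu_i\in\Lambda^+\cap C$, such that
$$Q\cdot\sum_{\mu\in\Lambda^+}f(\varpi^\mu)e^\mu$$
is a Laurent polynomial for every $f\in\mathcal R_\rho(G)$ of level $J$.

**Theorem C.**

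(i) $\mathcal F_\rho(G)$ is a module over $C^\infty(X_\rho(F))$.

(ii) Let $x\in X_\rho(F)$ lie in the closure of $G$. After translating $x$ by $K\times K$, there are a standard parabolic $P=MU$ and a direct summand $\rho_0$ of $\rho|_{{}^LM}$ such that the germs at $x$ of elements of $\mathcal F_\rho(G)$ are exactly the germs of the functions
$$um\bar u\mapsto\delta_P(m)^{1/2}h(m),\qquad h\in\mathcal F_{\rho_0}(M).$$
Unless $x$ is fixed by $\zeta$, we have $\dim\rho_0<\dim\rho$.

Part (i) is the first conjecture of Hsu and Yao. In particular, that conjecture holds unconditionally for $\mathrm{GL}_n$ and in characteristic $>3$.

**Theorem D.** Let $G$ be split, let $\rho$ be a representation of $\hat G$ with $\langle d,\nu\rangle=1$ for all weights, and let $\chi$ be an unramified character of $G$. Then $\chi\, C_c^\infty(X_\rho(F))\subset\mathcal F_\rho(G)$ if and only if
$$\chi(\varpi^\nu)=q^{-1/2}\delta_{P_0}(\varpi^\nu)^{1/2}\tag{3}$$
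for every dominant vertex $\nu$ of the weight polytope of $\rho$.

For irreducible $\rho$, exactly one real power $|d|^s$ satisfies (3). This proves the second conjecture for split $G$ and irreducible $\rho$.

For reducible $\rho$ there may be no suitable unramified twist. Take $G=\mathbb G_m\times \mathrm{SL}_2\times \mathrm{SL}_3$ and $V=\mathfrak{sl}_2\oplus\mathfrak{sl}_3$, with $\mathbb C^\times$ acting by scalars. Then (3) requires both $q^{-s}=q^{-3/2}$ and $q^{-s}=q^{-5/2}$.

## 2. Proof of Theorem A

Let $\mathbf c^{-1}$ be the second product in (2) at $t=q^{-1}$. By Macdonald's formulas in the form of [CCH], the spherical function at $\varpi^\mu$ equals $\kappa^{-1}\delta_{P_0}(\varpi^\mu)^{1/2}\sum_w w(e^\mu\mathbf c)$, and the Plancherel density is $\kappa|W|^{-1}|\mathbf c|^{-2}$, with the same constant $\kappa$. So a spherical Hecke function $\phi$ satisfies
$$\phi(\varpi^\mu)=\delta_{P_0}(\varpi^\mu)^{1/2}\int\hat\phi\,e^{-\mu}\mathbf c^{-1},$$
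where the integral is over the compact Satake torus. Applying this to the homogeneous parts of $f_\rho$ gives (1).

Now use
$$\frac{1-y}{1-t^ny}=t^{-n}+(1-t^{-n})\sum_{b\ge0}(t^ny)^b=1+(1-t^{-n})\sum_{b>0}(t^ny)^b.\tag{4}$$
For $S\subset\{1,\dots,l\}$, let $\mathcal K_S$ be the face of $\mathcal K$ on which $b_j=0$ for $j\notin S$. Let $\sigma_S$ and $\sigma_S^\circ$ be the sums of $x^v$ over the integral points of $\mathcal K_S$ and of its relative interior. The first equality in (4) gives
$$\mathbf P=\sum_S\ \prod_{j\notin S}t^{-n_j}\prod_{j\in S}(1-t^{-n_j})\ \sigma_S.$$
Every nonzero point of $\mathcal K$ has $a\neq0$, hence positive $d$-degree, so these series are well defined. Triangulating $\mathcal K_S$ without adding rays gives the stated denominator.

Suppose $C$ contains a strictly dominant element. Then $\dim\mathcal K_S=k+|S|$, and its relative interior is defined by the conditions that all $a_i>0$, that $b_j>0$ for $j\in S$, and that $\mu(a,b)$ is strictly dominant. By Stanley's reciprocity theorem [St], inversion sends $\sigma_S$ to $(-1)^{k+|S|}\sigma_S^\circ$. It therefore sends $\mathbf P$ to
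$$(-1)^kt^{\sum n_j}\sum_S\prod_{j\in S}(1-t^{-n_j})\,\sigma_S^\circ .$$
Replace each $a_i$ by $a_i+1$. Since $\sum\nu_i=\zeta$ is central, the second equality in (4) identifies the sum over $S$ with $\xi_1\cdots\xi_ke^\zeta\mathbf P^\circ$. ∎

## 3. A Hilbert space description of $\mathcal S_\rho$

Assume (T). Let $\pi$ be tempered and put $\pi_s=\pi\otimes|d|^s$. Decompose $V^I$ under the tempered parameter and the cocharacter dual to $d$. Let the irreducible pieces have $\mathrm{SL}_2$-dimensions $n_i$, unitary Frobenius eigenvalues $\varepsilon_i$ and $d$-weights $k_i>0$. Put $\gamma_i=q^{-n_i/2}$. A telescoping product gives
$$L(\tfrac12+s,\pi,\rho)^{-1}=\prod_i(1-\gamma_i\varepsilon_iu^{k_i}),\qquad \frac ND(\pi_s)=\prod_i\frac{\gamma_i-\varepsilon_iu^{k_i}}{1-\gamma_i\varepsilon_iu^{k_i}}.\tag{5}$$
The first product divides $D(\pi_s)$. The second has modulus $1$ on $|u|=1$, and its Taylor coefficients decay exponentially, uniformly in $\pi$. By the Plancherel theorem [Wa], the series $B=ND^{-1}$ converges in operator norm on $L^2(J\backslash G/J)$.

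Write $\mathcal H(G,J)$ for the compactly supported functions of level $J$.

**Lemma 1.** A function $f\in\mathcal R_\rho(G)$ of level $J$ lies in $\mathcal S_\rho(G)$ if and only if $f\in L^2$ and, for some $n$, we have $\langle f,B\phi\rangle=0$ for all $\phi\in\mathcal H(G,J)$ supported in $d$-degrees $>n$.

*Proof.* Put $Z_\pi(u)=\sum\pi(f_j)u^j=\pi_s(Df)/D(\pi_s)$. For $f\in L^2$, the orthogonality condition says that $(B^*f)_j=0$ for $j>n$. Equivalently, for almost every $\pi$, the function
$$Z_\pi(u)/B(\pi_s)=p_\pi(u)\Big/\prod_i(\gamma_i-\varepsilon_iu^{k_i})\tag{6}$$
has no Fourier coefficients above $n$ on $|u|=1$. Note also that if $p_\pi$ is a Laurent polynomial, its exponents lie in a fixed interval containing the degrees of $Df$.

Let $f\in\mathcal S_\rho$. The coefficients of $p_\pi$ are uniformly bounded combinations of finitely many $\pi(f_j)$. By (5) and Plancherel, $\|f_j\|_2$ decays exponentially. The function (6) is holomorphic for $1\le|u|<\infty$ and has uniformly bounded order at infinity, so the condition holds.

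Conversely, assume the condition. For almost every $\pi$, the rational function $Z_\pi$ has square-summable coefficients, so it has no pole in $0<|u|\le1$. Also (6) has no pole in $1\le|u|<\infty$. Hence $p_\pi$ is a Laurent polynomial with exponents in the fixed interval. This is a closed condition on each unitary family $\mathrm{Ind}(\sigma\otimes\chi)$, and the Plancherel measure has full support on it. So it holds for every tempered $\pi$. ∎

**Comparison with [G+, HY].** The space of [G+] consists of the Harish-Chandra Schwartz functions $f$ such that:

- $f$ has compact support on each coset of $G^1$, the common kernel of the unramified characters;
- $\pi_\chi(f)/L(\frac12,\pi_\chi,\rho)$ is a Laurent polynomial in $\chi$ on each family induced from a discrete series.

By [HY, Theorem 1.2], it is $|d|^{1/2}$ times the space of Hsu and Yao.

For such $f$, the transforms of $Df$ are Laurent polynomials. So $Df$ is supported on finitely many cosets of $G^1$, and therefore has compact support. By (5), the $d$-degrees of $f$ are bounded below. Thus $f\in\mathcal S_\rho$.

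Conversely, let $f\in\mathcal S_\rho$. On the family $(\pi_\chi)_s$, divide the transform of $Df$ by $D\cdot L$. The latter is a polynomial in $u$ whose extreme coefficients are units of $\mathbb C[\Lambda_M]$. The remainder vanishes for unitary $\chi$, hence identically, so the second condition holds. The Plancherel theorem now gives a Harish-Chandra Schwartz function with the same homogeneous parts as $f$. These parts have compact support, so the two spaces agree.

## 4. Asymptotics

From now on $J$ is open and normal in $K$, with an Iwahori factorization $J=J_UJ_MJ_{\bar U}$ for each standard $P=MU$. We also require that $\varpi^\mu$, for $\mu\in\Lambda^+$, lie in
$$M^+=\{m\in M: mJ_Um^{-1}\subset J_U,\ m^{-1}J_{\bar U}m\subset J_{\bar U}\}.$$
Such subgroups form a neighbourhood basis of $1$ [Re, V.5]. Give $J$ and $J_M$ volume $1$.

Fix a rational $W$-invariant inner product on $\mathfrak a$. Let $\lambda(g)$ be the dominant Cartan projection, normalized by $\lambda(\varpi^\mu)=\mu$ for $\mu\in\Lambda^+$, and put $|g|=|\lambda(g)|$. The metric on the building gives $|g^{-1}|=|g|$ and $|\lambda(yg)-\lambda(g)|\le|y|$.

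Define $\lambda_M$ likewise for $M$ and $K\cap M$. Then $\lambda_M(m)$ is $W$-conjugate to $\lambda(m)$. Its orthogonal projection $H_M(m)$ to the central subspace $\mathfrak a_M$ is a homomorphism. Write $H=H_{M_0}$.

### 4.1. The Bernstein map

For $m\in M^+$ we have $JmJ=J_U(J_MmJ_M)J_{\bar U}$. For $h$ of level $J_M$ supported on $M^+$, put
$$\iota h(um\bar u)=\delta_P(m)^{1/2}h(m)\qquad(u\in J_U,\ \bar u\in J_{\bar U}),$$
and extend by zero. The map $\iota$ is an $L^2$-isometry and is multiplicative on compactly supported functions. The projection $j:\pi^J\to (r_P\pi)^{J_M}$ to the normalized Jacquet module satisfies $j\,\pi(\iota h)=r_P\pi(h)\,j$. See [BuK, §§6–7].

Take $a=\varpi^\eta$, where $\eta\in\Lambda^+$ has centralizer $M$, and put $\tau=\iota(1_{aJ_M})$. Bernstein's stabilization theorem [Bu; Re, VI.9] gives an $n_0$ such that, for every smooth $\pi$, the map $j$ restricts to an isomorphism $\tau^{n_0}\pi^J\to(r_P\pi)^{J_M}$. Let $j'$ be its inverse.

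For $h\in\mathcal H(M,J_M)$, the operator $j'\,r_P\pi(h)\,j$ on $\pi^J$ is natural in $\pi$. By Yoneda's lemma it is given by a unique $\theta h\in\mathcal H(G,J)$. This is a form of the Bernstein map studied in [BeK]. For $P=G$ it is the identity.

The map $\theta$ is multiplicative. Twisting $\pi$ by $|d|^s$ shows that it preserves $d$-degrees. An element $z\in\mathcal Z(G)$ acts on Jacquet modules through its image $z_M\in\mathcal Z(M)$ [BDK, 2.4], so $z\,\theta h=\theta(z_Mh)$.

If $h$ is supported on $a^{n_0}M^+$, then $\pi(\iota h)$ has image in $\tau^{n_0}\pi^J$, so $\theta h=\iota h$. Call $m\in M$ *deep* if $\langle\alpha,\lambda_M(m)\rangle\ge c$ for all roots $\alpha$ of $U$, where $c$ is large enough to force $m\in a^{n_0}M^+$.

For any function $f$ of level $J$, define $\theta^*f$ of level $J_M$ by $\langle\theta^*f,h\rangle=\langle f,\theta h\rangle$. Then $\theta^*$ preserves $d$-degrees. Normalized induction commutes with Hermitian duals, so $z\mapsto z_M$ commutes with adjoints. Hence
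$$\theta^*(zf)=z_M\theta^*f,\qquad \theta^*f=\delta_P^{-1/2}f\ \text{ on deep elements}.\tag{7}$$
Suppose $m_n\in M_0$ and $\langle\alpha,H(m_n)\rangle\to\infty$ for all roots of $U$. Since $z_M1_{J_M}$ has compact support, (7) gives, for $n$ large independently of $f$,
$$(zf)(m_n)=\delta_P(m_n)^{1/2}\,\big(z_M(\delta_P^{-1/2}f|_M)\big)(m_n).\tag{8}$$

### 4.2. Supports

Put $\operatorname{rad}f=\sup\{|g|:f(g)\neq0\}$.

**Lemma 2.** Let $z\in\mathcal Z(G)$. Suppose $|H_M|\le R$ on the support of $z_M1_{J_M}$ for every standard $M$. For each $\varepsilon>0$ there is a $c$ with
$$\operatorname{rad}(zf)\le\max(c,\operatorname{rad}f+R+\varepsilon)\qquad(f\in\mathcal H(G,J)).$$

*Proof.* Otherwise there are functions $\phi^n$ and points $m_n$ with $|m_n|\to\infty$, $(z\phi^n)(m_n)\ne0$ and $\operatorname{rad}\phi^n<|m_n|-R-\varepsilon$. Translating by $K\times K$, assume that $m_n\in M_0$ is dominant. Passing to a subsequence, assume $H(m_n)/|m_n|\to\xi$. Let $M$ be the centralizer of $\xi$.

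By (8), $\phi^n(y_n^{-1}m_n)\neq0$ for some $y_n$ in the support of $z_M1_{J_M}$. The vectors $v_n=\lambda_M(y_n^{-1}m_n)-H(m_n)$ are bounded and project to $-H_M(y_n)$. Since $\xi\in\mathfrak a_M$,
$$|y_n^{-1}m_n|=|m_n|+(\xi,v_n)+o(1)\ge|m_n|-R-o(1).$$
This is a contradiction. ∎

**Lemma 3.** Let $\eta\in\Lambda^+$ have centralizer $M$. Put $a=\varpi^\eta$ and $S_n=\theta(1_{a^{-n}J_M})$. Then $\operatorname{rad}S_n\le n|\eta|+o(n)$ as $n\to\infty$.

*Proof.* Let $\pi$ have cuspidal support $(M',\sigma)$ with $M'\supset M_0$. Form the polynomial $\prod(Y-\sigma(\varpi^{-\mu}))$, where $\mu$ runs over $W\eta\cap\mathfrak a_{M'}$. Multiply by a power of $Y$ to give it degree $|W|$, and write the result as $\sum_i z_i(\pi)Y^{|W|-i}$.

Two choices of $(M',\sigma)$ are conjugate under the normalizer of $A$, so the $z_i$ are well-defined elements of $\mathcal Z(G)$. Under an unramified twist $\chi$ of a Levi subgroup, $z_i$ is a linear combination of the monomials $\chi(\varpi^{-\mu_1-\dots-\mu_i})$ with $\mu_1,\dots,\mu_i\in W\eta$. So Lemma 2 applies to $z_i$ with $R=i|\eta|$.

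In $\mathcal Z(M)$, the element $a^{-1}$ is a root of this polynomial. Applying $\theta$ gives $S_n=-\sum_{i\ge1}z_iS_{n-i}$. By Lemma 2 and induction, $\operatorname{rad}S_n\le n(|\eta|+\varepsilon)+O_\varepsilon(1)$. ∎

An antidominant $\omega\in X^*(A)_{\mathbb Q}$ determines a standard $P=MU$, the roots of $M$ being those orthogonal to $\omega$. After scaling, we regard $\omega$ as an $F$-character of $M$. The next lemma is a version of the bounded support theorem of [BeK].

**Lemma 4.** For $\phi\in\mathcal H(G,J)$ and any $i$, the function $\theta^*\phi$ has compact support on $\{\mathrm{val}\,\omega\le i\}$.

*Proof.* Choose $\eta\in\Lambda^+$ so that $(\eta,\cdot)$ is a negative multiple of $\omega$, and put $a=\varpi^\eta$. There is a $\kappa>0$ such that $a^nm$ is deep for every $m\in M$, where $n=\lceil\kappa(1+|m|)\rceil$. Then
$$\theta(1_{J_MmJ_M})=S_n*\iota(1_{J_Ma^nmJ_M}).$$
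If $\theta^*\phi(m)\ne0$, it follows that $|a^nm|\le\operatorname{rad}S_n+\operatorname{rad}\phi$. If also $\mathrm{val}\,\omega(m)\le i$, then
$$|a^nm|^2=|n\eta+\lambda_M(m)|^2\ge n^2|\eta|^2+|m|^2-O(n).$$
Suppose such $m$ were unbounded. Dividing by $n^2$ and using Lemma 3 would give $|\eta|^2+\kappa^{-2}\le|\eta|^2$, which is false. ∎

## 5. Descent to Levi subgroups

Call an antidominant $\omega$ *admissible* if it is nonnegative on $C$, or equivalently on all weights of $\rho$. Write $\rho|_{{}^LM}=\rho_0\oplus\rho_1$, where $\omega$ vanishes on the weights of $\rho_0$ and is positive on those of $\rho_1$. Correspondingly,
$$D_M=D'D'',\qquad N_M=N'N'',\qquad B_M=B'B''.$$
The factors $D',N',B'$ belong to $\rho_0$ and have $\omega$-degree zero. Every term of $D''-1$ has positive $\omega$-degree. So $D''^{-1}$ and $B''$ have only nonnegative $\omega$- and $d$-degrees, with finitely many terms in each $\omega$-degree.

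**Proposition 5.** Let $\omega$ be admissible.

(a) If $f\in\mathcal F_\rho(G)$ has level $J$, then the parts $h^{(i)}$ of $\theta^*f$ of $\omega$-degree $i$ lie in $\mathcal F_{\rho_0}(M)$, and they vanish for $i\ll0$.

(b) If $h\in\mathcal F_{\rho_0}(M)$ has level $J_M$, then $\theta h:=\sum_n\theta h_n$ lies in $\mathcal F_\rho(G)$.

*Proof for $\mathcal F=\mathcal R$.* By (7), $D'\theta^*f=D''^{-1}\theta^*(Df)$. By Lemma 4, the right side has compact support in each $\omega$-degree and vanishes in very negative ones. This proves (a). For (b), the function $D\,\theta h=\theta(D''D'h)$ has compact support. ∎

The next lemma extends the support theorem of [HY] to $\mathcal R_\rho$.

**Lemma 6.** If $f\in\mathcal R_\rho(G)$, then $\lambda(\operatorname{supp}f)$ lies within bounded distance of the cone $C^+$ of dominant elements of $C$.

*Proof.* On a dominant vector, the minimum over a $W$-orbit of linear forms is attained at the antidominant form. Since $C$ is polyhedral and $W$-stable, it suffices to bound each admissible $\omega$ from below on $\lambda(\operatorname{supp}f)$.

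Suppose this fails. After translating $f$ by $K\times K$, there are dominant $m_n\in M_0$ with $f(m_n)\ne0$ and $\langle\omega,H(m_n)\rangle\to-\infty$. We may assume that each simple root either is bounded on $H(m_n)$ or tends to infinity.

Average $\omega$ over the Weyl group of the bounded simple roots. The average $\omega'$ is admissible, and $\langle\omega',H(m_n)\rangle\to-\infty$. For large $n$, the element $m_n$ is deep for the parabolic of $\omega'$. By (7), this contradicts Proposition 5(a) for $\mathcal R$. ∎

*Proof of Proposition 5 for $\mathcal F=\mathcal S$.* We first check square integrability. The cone of $\rho_0$ is $C\cap\omega^\perp$. For $\xi$ in this cone and $\alpha$ a root of $U$,
$$0\le\langle\omega,s_\alpha\xi\rangle=-\langle\alpha,\xi\rangle\langle\omega,\alpha^\vee\rangle,$$
so $\langle\alpha,\xi\rangle\ge0$.

Let $\Sigma$ be the support of an element of $\mathcal R_{\rho_0}(M)$ of level $J_M$. By Lemma 6 for $M$, some translate $a^n\Sigma$ is deep. On functions supported in $\Sigma$, the map $\theta h=S_n*\iota(1_{a^nJ_M}*h)$ is therefore $L^2$-bounded. So is its adjoint $f\mapsto\theta^*f|_\Sigma$. Thus $h^{(i)}$ in (a) and $\theta h$ in (b) lie in $L^2$. It remains to check the orthogonality condition of Lemma 1.

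(b) The $\omega$-degrees of $h$ are bounded above, say by $i$, because $D'$ has $\omega$-degree zero. Let $\phi\in\mathcal H(G,J)$ have $d$-degrees $>n$. Let $\psi$ be the restriction of $B''\theta^*\phi$ to $\omega$-degrees $\le i$. By Lemma 4, $\psi$ has compact support, and its $d$-degrees exceed $n$. Summing over $d$-degrees,
$$\langle\theta h,B\phi\rangle=\langle h,B'B''\theta^*\phi\rangle=\langle h,B'\psi\rangle .$$
By Lemma 1 for $M$, this vanishes once $n$ is large, independently of $\phi$.

(a) Choose $n$ for $f$ as in Lemma 1. Let $\psi\in\mathcal H(M,J_M)$ have $d$-degrees $>n$. Since $B_MD''=N''B'$,
$$\langle\theta^*f,N''B'\psi\rangle=\langle f,B\,\theta(D''\psi)\rangle=0.$$
Write $N''=\sum_jN^{(j)}$ by $\omega$-degree, and take $\psi$ of $\omega$-degree $i$. Lemma 1 gives
$$\sum_j (N^{(j)})^*\,h^{(i+j)}\in\mathcal S_{\rho_0}(M)\qquad\text{for every }i.$$
On each Bernstein component of $M$, the top term of $N''$ is, up to sign, the determinant of $\mathrm{Fr}$ on the inertia invariants of $\rho_1$. It is therefore a unit.

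The space $\mathcal S_{\rho_0}(M)$ is a $\mathcal Z(M)$-module, and $h^{(i)}=0$ for $i\ll0$. Induction on $i$, in each of the finitely many components of level $J_M$, gives $h^{(i)}\in\mathcal S_{\rho_0}(M)$. ∎

## 6. Proof of Theorem B

Shrink $J$ so that it is as in §4. For $\phi\in\mathcal H(G,J)$, the Plancherel formula [Wa] is a finite sum
$$\phi(g)=\sum_{(M,\sigma)}\int\operatorname{tr}\big(\pi_\chi(g^{-1})\pi_\chi(\phi)\big)\,m_\sigma(\chi)\,d\chi,$$
where $\chi$ runs over the unitary characters of $\Lambda_M$. The density $m_\sigma$ is a product of rank-one rational functions that are regular for unitary $\chi$ [Wa, V.2]. Its denominator can therefore be written as a product of factors $1-c\chi(b)$ with $|c|<1$ and $\langle d,b\rangle=0$.

We apply this formula to the $f_n$. The sum $\sum_n\pi_\chi(f_n)$ is the geometric series expansion of $\pi_\chi(Df)/D(\pi_\chi)$.

Let $\mathsf T_\mu(\chi)=\pi_\chi(1_J)\pi_\chi(\varpi^{-\mu})$, acting on $\pi_\chi^J$. This is a matrix over $\mathbb C[\Lambda_M]$, multiplicative in $\mu\in\Lambda^+$. Its nonzero eigenvalues are eigenvalues of $\varpi^{-\mu}$ on a Jacquet module. By the geometric lemma, they belong to a finite list of monomials $c\chi(b)$. Hence $\sum_n\mathsf T_\mu^ny^n$ is rational, and its denominator is a product of factors $1-c\chi(b)y$.

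Partition $\Lambda^+$ into finitely many sets $\mu_0+\sum_i\mathbb N\mu_i$, with $\mu_1,\mu_2,\dots$ dominant and linearly independent. Put $y_i=e^{\mu_i}$. The contribution of one such set and one pair $(M,\sigma)$ is $e^{\mu_0}$ times the constant term in $\chi$ of
$$p(\chi,y)\Big/\prod_{j=1}^r\big(1-c_j\chi(b_j)y^{v_j}\big).$$
Only the Laurent polynomial $p$ depends on $f$. The vector $v_j$ is a basis vector for factors coming from the $\mathsf T_{\mu_i}$, and is zero for those coming from $D$ or $m_\sigma$.

Expanding, we get a finite combination of monomials times series
$$\sum_{n\in\mathbb N^r,\ \sum n_jb_j=b}\ \prod_j(c_jy^{v_j})^{n_j}.\tag{9}$$
Each coefficient of (9) converges absolutely. Indeed, once the exponent of $y$ is fixed, pairing with $d$ bounds the $n_j$ coming from $D$, and the $c_j$ coming from $m_\sigma$ have modulus less than $1$.

The index set of (9) is a finitely generated module over the finitely generated monoid of solutions with $b=0$. By the Hilbert–Serre theorem, (9) becomes a polynomial after multiplication by the factors $1-\prod_j(c_jy^{v_j})^{n_j}$, where $n$ runs over the generators of that monoid. These factors do not depend on $b$ or $f$. A factor free of $y$ involves only indices from $m_\sigma$, so it is a nonzero constant. We obtain a common denominator $Q$ made of factors $1-ce^\mu$ with $\mu\ne0$.

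By Lemma 6, our series, and its product with any Laurent polynomial, is supported within bounded distance of $C^+$. If $\mathbb R\mu\cap C^+=0$, every coset of $\mathbb Z\mu$ meets such a support in a finite set. Multiplication by $1-ce^\mu$ then cannot turn an infinite support into a finite one, so this factor can be removed from $Q$. In the remaining factors, replace $\mu$ by $-\mu$ if necessary, which changes $Q$ by a unit. ∎

## 7. Proof of Theorem C

Call an $F$-representation $r:G\to \mathrm{GL}(E)$ *positive* if its $T$-weights pair nonnegatively with all weights of $\rho$. A closed embedding of monoids $X_\rho\subset\operatorname{End}E$ restricts to a positive representation. By Lemma 6, $r(\operatorname{supp}f)$ is bounded whenever $r$ is positive and $f\in\mathcal R_\rho(G)$. So part (i) follows from this statement:

**(L)** If $r$ is positive, $\Phi\in C_c^\infty(\operatorname{End}E)$ and $f\in\mathcal F_\rho(G)$, then $(\Phi\circ r)f\in\mathcal F_\rho(G)$.

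Let $p_0$ be the $G$-equivariant projection of $E$ onto the fixed space $E_0$ of $\zeta$. We treat the points with $x=xp_0$ separately from the others.

The span of the weights of $\rho$ is stable under the absolute Weyl group and the Galois group. It is therefore the cocharacter space of a maximal torus of a connected normal $F$-subgroup $G_1$. The weights of $E_0$ are orthogonal to every $\nu$, so $G_1$ acts trivially on $E_0$.

**Lemma 7.** Let $\Psi$ be a bounded function of level $J$ that is left invariant under $G_1$. Then multiplication by $\Psi$ preserves the elements of $\mathcal F_\rho(G)$ of level $J$.

*Proof.* The representation $\rho$ factors through ${}^LG\to{}^LG_1$, and so defines an element $D_{G_1}\in\mathcal Z(G_1)$. Choose a normal subgroup $G_2$ such that $G_1\times G_2\to G$ is a central isogeny. An irreducible representation $\pi$ of $G$ pulls back to a finite direct sum of irreducibles [Si]. By the compatibilities in §1.3, $D_{G_1}$ acts on $\pi$ by the scalar $D(\pi)$.

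Irreducible representations separate $C_c^\infty(G)$. Hence $D_{G_1}$, acting through left translation, equals $D$ on $C_c^\infty(G)$. Multiplication by $\Psi$ is $G_1$-equivariant, so it commutes with $D$, and likewise with $N$. It preserves $d$-degrees, so it commutes with $D^{-1}$ and $B$. This proves the lemma for $\mathcal R$, and Lemma 1 gives it for $\mathcal S$. ∎

**Lemma 8.** Let $x$ lie in the closure of $r(G)$. After translating $x$ by $K\times K$, there are an admissible $\omega$ and an integer $i$ with the following property. For every $J$, the point $x$ has a compact open $J\times J$-stable neighbourhood $\mathcal N$ such that each $g\in r^{-1}(\mathcal N)$ lies in $JmJ$ for some deep $m\in M$ with $\mathrm{val}\,\omega(m)=i$. If $x\ne xp_0$, then $\rho_0\neq\rho$.

*Proof.* Let $r(g_n)\to x$. Write $g_n=k_nm_nk_n'$, with $k_n,k'_n\in K$ and $m_n\in M_0$ dominant. Pass to a subsequence so that $k_n\to k$ and $k_n'\to k'$. Then $r(m_n)$ converges to some $x'$.

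Since $M_0/A$ is compact, $x'$ is either invertible or zero on each $A$-weight space of $E$. The two cases occur according as the weight is bounded on $H(m_n)$ or tends to $+\infty$.

Let $p$ be the rank of $x$. Let $\ell\subset\bigwedge^pE$ be the line $\bigwedge^p\operatorname{im}x'$, and let $\omega$ be its weight. Then $\omega$ is bounded on $H(m_n)$ and has multiplicity one, while all other weights of $\bigwedge^pE$ tend to $+\infty$. The sum $\ell'$ of the other weight spaces is the kernel of $\bigwedge^px'$.

Apply this to the weight $s_\alpha\omega$, where $\alpha>0$ and $\langle\omega,\alpha^\vee\rangle\ne0$. We get $\langle\omega,\alpha^\vee\rangle<0$ and $\langle\alpha,H(m_n)\rangle\to\infty$. So $\omega$ is admissible, and all roots of its unipotent radical $U$ tend to infinity on $H(m_n)$. If $x\neq xp_0$, then $\langle\omega,\zeta\rangle>0$, so $\rho_0\ne\rho$.

No weight is obtained from $\omega$ by subtracting positive roots. Hence $\ell$ is $\bar P_0$-stable and $\ell'$ is $P_0$-stable. A simple reflection preserves either space exactly when it fixes $\omega$. So the stabilizers of $\ell$ and $\ell'$ are $\bar P$ and $P$.

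Carry out this construction for one sequence, and translate so that $x=x'$. Now repeat it for an arbitrary sequence with $r(g_n)\to x$. Compare the stabilizers of the image and kernel of $\bigwedge^px$. Conjugate standard parabolics are equal, and parabolics are self-normalizing. So we get the same $P$, and moreover $k\in\bar P$ and $k'\in P$.

Write $k=l\bar u$ and $k'=ul'$, with $l,l'\in K\cap M$, $\bar u\in K\cap\bar U$ and $u\in K\cap U$. For large $n$, both $m_n^{-1}\bar um_n$ and $m_num_n^{-1}$ lie in $J$. As $J$ is normal in $K$, we get $g_n\in Jlm_nl'J$, and $lm_nl'$ is deep.

Let $\Delta(y)$ be the diagonal entry of $\bigwedge^py$ on $\ell$, for the decomposition $\ell\oplus\ell'$. Then $\Delta(r(um\bar u))=\omega(m)$ on $UM\bar U$, and $\Delta(x)\neq0$. So $\mathrm{val}\,\omega(lm_nl')$ is eventually equal to $i=\mathrm{val}\,\Delta(x)$.

Thus every sequence tending to $x$ has a subsequence with the required property, and a suitable neighbourhood exists. The property is $J\times J$-invariant, so the neighbourhood can be taken $J\times J$-stable. ∎

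*Proof of (L).* We use induction on $\dim\rho$, for all groups at once. Choose $J$ so that $f$ and $\Phi$ are both $J$-bi-invariant.

Lemma 7 applies to $\Psi(g)=\Phi(r(g)p_0)$. We may therefore replace $\Phi$ by the locally constant function $\Phi(y)-\Phi(yp_0)$, which vanishes where $y=yp_0$. If $\dim\rho=0$, nothing remains.

The intersection of the support of this function with the closure of $r(\operatorname{supp}f)$ is compact. Cover it by finitely many $K\times K$-translates of neighbourhoods from Lemma 8, and make the cover disjoint. After a translation, we may assume that $\Phi$ is $J$-bi-invariant and supported in one neighbourhood $\mathcal N$, with $\dim\rho_0<\dim\rho$.

For $m\in M^+$ we have $M\cap JmJ=J_MmJ_M$. So $\Phi\circ r|_M$ is supported on deep elements of $\omega$-degree $i$. By (7),
$$(\Phi\circ r)f=\iota h=\theta h,\qquad\text{where } h=(\Phi\circ r|_M)\,h^{(i)}.$$
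Proposition 5(a) gives $h^{(i)}\in\mathcal F_{\rho_0}(M)$. The representation $r|_M$ is positive for $\rho_0$, so $h\in\mathcal F_{\rho_0}(M)$ by induction. Proposition 5(b) now gives $\theta h\in\mathcal F_\rho(G)$. ∎

*Proof of Theorem C(ii).* Apply Lemma 8 to a closed embedding $r$ of $X_\rho$. If $f\in\mathcal F_\rho(G)$ has level $J$, then $f(um\bar u)=\delta_P(m)^{1/2}h^{(i)}(m)$ on $r^{-1}(\mathcal N)$, and $h^{(i)}\in\mathcal F_{\rho_0}(M)$.

Conversely, given $h\in\mathcal F_{\rho_0}(M)$, choose $J$ so that $h$ has level $J_M$. By (L) and Proposition 5(b), the function $\theta\big((1_{\mathcal N}\circ r|_M)h\big)$ lies in $\mathcal F_\rho(G)$. It has the required germ at $x$. ∎

## 8. Proof of Theorem D

On spherical functions, $D$ acts with Satake transform $\prod_\nu(1-q^{-1/2}e^\nu)$.

**Necessity.** Let $\nu$ be a dominant vertex. Choose a rational linear form that is nonnegative on $C$ and vanishes there only on $\mathbb R_{\ge0}\nu$. Let $\omega$ be its average over the stabilizer of $\nu$ in $W$. Evaluating $\omega$ on the $s_\alpha\nu$ shows that it is admissible, and that its Levi $M$ is the centralizer of $\nu$. Thus $D'=(1-q^{-1/2}e^\nu)^k$ on spherical functions, for some $k\geq1$.

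Choose a $K$-bi-invariant $\Phi\in C_c^\infty(X_\rho(F))$ equal to $1$ at $\lim_n\varpi^{n\nu}$. Apply Proposition 5(a) to $\chi\Phi$, and average $h^{(0)}$ over $K\cap M$ on both sides. We obtain a spherical $h\in\mathcal R_{\rho_0}(M)$ with
$$h(\varpi^{n\nu})=c^n\quad(n\gg0),\qquad c=(\delta_{P_0}^{-1/2}\chi)(\varpi^\nu).$$
Since $D'h$ has compact support, $(1-q^{-1/2}c^{-1})^k=0$. This is (3).

**Sufficiency.** Let $\Omega\subset X^*(T)$ be a finite $W$-stable set generating the dual cone of $C$. For $c\ge0$, let $f$ equal $\chi$ on the set
$$\{g:\langle\omega,\lambda(g)\rangle\ge-c\text{ for all }\omega\in\Omega\},$$
and zero elsewhere. Each $\omega\in\Omega$ is regular on the closure of $T$. So for any $\Phi\in C_c^\infty(X_\rho(F))$ we have $\chi\Phi=\Phi f$ once $c$ is large.

By Theorem C it suffices to show that $f\in\mathcal F_\rho(G)$. For spherical tempered $\pi$ we have $L(\frac12+s,\pi,\rho)=D(\pi_s)^{-1}$. It is therefore enough to show that $Df$ has compact support.

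For each standard Levi $M$ and each almost simple factor $M'$ of its derived group, choose a nonzero element of $\mathcal H(M,K\cap M)$ that is supported on $M'(K\cap M)$ and has integral zero. Let $z\in\mathbb C[\Lambda]^W$ be the product of all $W$-conjugates of their Satake transforms. Regard $z$ as an element of the unramified component of $\mathcal Z(G)$. It is nonzero and has $d$-degree zero.

The $d$-homogeneous parts of $Df$ lie in the spherical Hecke algebra, which is a domain. So it suffices to show that $zDf$ has compact support.

Suppose instead that $(zDf)(\varpi^{\mu_n})\ne0$, where $\mu_n\in\Lambda^+$, $|\mu_n|\to\infty$ and $\mu_n/|\mu_n|\to\xi$. Necessarily $\xi\in C$. Let $P=MU$ be the standard parabolic whose Levi is the centralizer of $\xi$. Let $h$ equal $\delta_P^{-1/2}\chi$ on the set
$$\{m\in M:\langle\omega,\lambda_M(m)\rangle\ge-c\text{ for all }\omega\in\Omega\cap\xi^\perp\},$$
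and zero elsewhere. The omitted inequalities hold automatically within bounded distance of $\varpi^{\mu_n}$ for large $n$. So by (8), $(zD)_Mh\ne0$.

Let $Y$ be the span of the face of $C$ that contains $\xi$ in its relative interior. It is stable under the Weyl group of $M$, and it is the common kernel of $\Omega\cap\xi^\perp$. There are two cases.

*Case 1: $Y$ contains the coroots of a factor $M'$.* Multiplication by $M'$ changes $\lambda_M$ only by elements of $Y$. So $h$ is $M'$-invariant, and $z_Mh=0$.

*Case 2: $Y\subset\mathfrak a_M$.* Among the vertices of the weight polytope lying in $Y$, choose $\nu$ of maximal height. We claim that $\nu$ is dominant.

Suppose $\langle\alpha,\nu\rangle<0$ for a simple root $\alpha$. Then $\alpha$ is not a root of $M$, so $\langle\alpha,\xi\rangle>0$. Each $\omega\in\Omega\cap\xi^\perp$ is nonnegative on both $s_\alpha\xi$ and $s_\alpha\nu$, which forces $\langle\omega,\alpha^\vee\rangle=0$. Hence $s_\alpha\nu\in Y$, contradicting maximality.

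Now (3) gives $h(\varpi^\nu m)=q^{-1/2}h(m)$. So $(1-q^{-1/2}e^\nu)h=0$, and $D_Mh=0$.

Both cases contradict $(zD)_Mh\neq0$. ∎
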